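\documentclass{article}
\usepackage[a4paper,total={6in,9in}]{geometry}
\usepackage{amsmath,amssymb,amsthm,stmaryrd,listings}
\usepackage[colorlinks=true]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\W}{\mathbb{W}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\FP}{\mathtt{FP}}
\newcommand{\BFF}{\mathtt{BFF}}
\newcommand{\SAFE}{\mathrm{SAFE}_2}
\newcommand{\AP}{\mathrm{AP}_2}
\newcommand{\TERM}{\mathrm{TERM}_2}
\newcommand{\Span}{\mathrm{Span}}
\newcommand{\lmin}{\mathrm{lmin}}
\newcommand{\sel}{\mathrm{sel}}
\newcommand{\sem}[1]{\llbracket #1\rrbracket}
\newcommand{\kw}[1]{\mathtt{#1}}
\newcommand{\vd}{\vdash^{i}_{o}}
\newcommand{\rl}[3]{\dfrac{#2}{#3}\ \text{\scriptsize(#1)}}

\title{A Short Proof that Safe Aperiodic Programs Characterize $\BFF$}
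\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Hainry, Kapron, Marion and P\'echoux characterized the class $\BFF$ of basic
feasible functionals by the second-order imperative programs that are safe for a
declassification policy, aperiodic, and terminating. We give a short proof of
their theorem that works directly with bounded iteration. Soundness comes from
one recurrence, which counts the steps taken at each level of the type system.
Completeness comes from one loop, whose oracle is prepared so that its length
check never fails. Oracle machines and the theory of strong polynomial time are
not used. The proof also shows that the termination hypothesis is redundant, and
that a decidable syntactic condition can replace aperiodicity without losing any
functional.
\end{abstract}

\section{Introduction}

\subsubsection*{Motivations.}
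Type systems based on \emph{noninterference} bound the running time of a program
by keeping data that grow away from the guards of its loops~\cite{M11}. Hainry,
Kapron, Marion and P\'echoux~\cite{HKMP24} relax this separation with a
\emph{declassification} construct, which lets the length of a growing value reach
a guard. In exchange they require \emph{aperiodicity}: a running loop never sees
the same values of its undeclassified guard variables twice. Their main
result~\cite[Theorem~3.10]{HKMP24} is
\[
\sem{\SAFE\cap\AP\cap\TERM}=\BFF ,
\]
that is, the typable, aperiodic and terminating second-order programs compute
exactly the basic feasible functionals.

Their proof, found in the appendix included in the arXiv source
of~\cite{HKMP24}, passes through the class $\mathrm{SPT}$ of strongly
polynomial-time functionals. For soundness, a chain of typing lemmas is proved at
first order and then extended to second order. It yields a polynomial step count
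and a bound on length revisions for each procedure. Procedures are then simulated
by oracle Turing machines, and the theorem $\lambda(\mathrm{SPT})_2=\BFF$ of
Kapron and Steinberg~\cite{KS18} is applied. For completeness, bounded iteration
is split between two procedures. One gives up when an oracle answer is too long.
The other restarts it under a declassified counter, and terminates only when it
is given a suitable closure.

\subsubsection*{Contributions.}
We prove the same theorem without this detour. The only fact about $\BFF$ that we
use is its description by bounded iteration (Theorem~\ref{thm:iter}), on which
the original completeness proof also relies. No lemma of~\cite{HKMP24} is
assumed. The paper provides:
\begin{itemize}
\item a proof of soundness (Theorem~\ref{thm:sound}) from one lemma on
expressions and one recurrence. The resulting bound on a loop can be computed
before the loop starts, so the loop is a single bounded iteration;
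\item a proof of completeness (Theorem~\ref{thm:complete}) in which bounded
iteration is one loop of three instructions, with no restart and no
declassification;
\item two by-products: safe aperiodic programs always terminate, at second order
as well as at first order, and a decidable class of \emph{countdown} programs
already captures $\BFF$.
\end{itemize}

\subsubsection*{Related work.}
The language, the type system and the theorem are due to~\cite{HKMP24}, and we
know of no other proof of it. We keep two of its ideas: values that control a
loop lie in a small \emph{span} of subwords and unary words, and aperiodicity
turns the size of the span into a bound on iterations. Counting subwords, and
simulating a machine on variables of the lowest level, go back to
Marion~\cite{M11}. Translating normal $\lambda$-terms into procedure calls
follows~\cite{HKMP25,HKMP24}. The first of these papers also gives a decidable
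characterization of $\BFF$, for a type system that bounds queries instead of
answers.

Simulating a computation by bounded recursion, once a clock is available, is the
classical Ritchie--Cobham argument, used at type two by Mehlhorn~\cite{M76}.
Kapron and Steinberg~\cite{KS19} show that bounded iteration is definable from an
iterator that allows no length revision. Their reductions use tag bits, and the
flagged oracle of Section~\ref{s:main} is a device of the same kind.

\section{Programs, Safety, and Aperiodicity}\label{s:lang}
This section recalls the definitions of~\cite{HKMP24}.

\subsection{Type-2 Programming Language}

\subsubsection*{Syntax.}
Lower-case variables hold words in $\W=\Sigma^*$, where $\Sigma$ is finite and
contains $0$, $1$ and $\#$. Upper-case variables are \emph{oracles}, each with a
fixed arity.
\[
\begin{array}{lrl}
\text{Expressions} & e ::= & x \mid \kw{op}(\bar e)\mid \kw{declass}(e,e)\mid X(\bar e)\\
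\text{Statements} & s ::= & \kw{skip}\mid x:=e\mid s;s\mid
   \kw{if}(e)\{s\}\kw{else}\{s\}\mid \kw{while}(e)\{s\}\mid\kw{break}(e)\\
\text{Procedures} & & p(\bar X,\bar x)\{\kw{var}\ \bar y;\ s\ \ \kw{return}\ z\}\\
\text{Terms} & t ::= & x\mid \kw{call}\ p(\bar c,\bar t)\\
\text{Closures} & c ::= & X\mid \lambda\bar x.t\\
\text{Programs} & P ::= & \kw{box}[\bar X,\bar x]\ \kw{in}\ \kw{declare}\ \bar p\ \kw{in}\ t
\end{array}
\]
The boxed variables are the inputs. Programs are closed, each called procedure is
declared once, and a procedure mentions only its parameters and local variables.
There are no name clashes: the variables of a procedure occur neither in another
procedure nor in the term.

\subsubsection*{Semantics.}
Each operator denotes a total function on words; constants are operators of
arity~$0$. A guard is true when its value is $1$. A $\kw{break}$ with a true
guard leaves the innermost loop, or the procedure body if there is no loop to
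leave. If $e_1,e_2$ have values $w_1,w_2$, then $\kw{declass}(e_1,e_2)$ has value
$1^{\min(|w_1|,|w_2|)}$, and the operator application $\kw{truncate}(e_1,e_2)$
returns the prefix of $w_1$ of length $\min(|w_1|,|w_2|)$.

A call evaluates its word arguments, sets the local variables to the empty word
$\epsilon$, and runs the body. Querying a closure $\lambda\bar x.t$ evaluates $t$
in the current store with $\bar x$ bound to the query. Querying a boxed oracle
applies the corresponding input function. Calls and queries have no side effects.

An evaluation is recorded in a big-step \emph{evaluation tree}, which may be
infinite. Below the node for an iteration of a loop lie the later iterations, and
below a query lies the evaluation of the closure. A program $P$ computes a
partial functional $\sem P$ of type $(\W\to\W)^a\to\W^b\to\W$. It is in $\TERM$
if $\sem P$ is total. For a set $S$ of programs, $\sem S=\{\sem P\mid P\in S\}$.

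\subsubsection*{Restriction on Operators.}
An operator is \emph{neutral} if its values lie in $\{0,1\}$, or if its value is
always a subword (a contiguous factor) of one fixed argument. Otherwise it is
\emph{positive} if its value is at most a constant longer than its longest
argument. Otherwise it is \emph{polynomial} if the length of its value is
polynomially bounded.

Soundness holds for any set of operators. For completeness we use the following
ones, all of which appear in the completeness proofs of~\cite{HKMP24}:
\begin{itemize}
\item the neutral operators $=$, $\kw{not}$, the shortlex comparisons,
$\kw{head}$ (first letter) and $\kw{tail}$ (the rest), where
$\kw{head}(\epsilon)=\kw{tail}(\epsilon)=\epsilon$;
\item the positive operators $\epsilon$ and $\kw{push}_a(w)=a\cdot w$, for
$a\in\Sigma$;
\item the polynomial operator $\kw{cons}$, where
$\kw{cons}(u,v)=u\cdot\#\cdot v$ if $\#$ does not occur in $u$;
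\item $\kw{truncate}$, and the length operator $|\cdot|$ used in the breaks
below.
\end{itemize}
The guard $x\neq\epsilon$ abbreviates $\kw{not}(x=\kw{tail}(x))$, which contains
only neutral operators.

\subsubsection*{Guarded Programs.}
An \emph{oracle break} is a statement $\kw{break}(|X(\bar e)|>|X(\bar x)|)$. It
fires when the first answer is longer than the second. We call $X(\bar x)$ its
\emph{reference call}. All programs are \emph{guarded}: oracle calls are not
nested and occur only in assignments and oracle breaks, and inside a loop an
assignment containing $X(\bar e)$ is preceded by an oracle break for
$X(\bar e)$. As in the examples of~\cite{HKMP24}, ``preceded'' means immediately
preceded, by one such break for each call in the assignment.

\subsection{Type System and Safe Programs}
\emph{Levels} are elements of $\N\cup\{\infty\}$. An environment $\Gamma$ gives a
level to each word variable of a procedure. Judgments carry an \emph{innermost
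level} $i\in\N$ and an \emph{outermost level} $o\in\N$. An environment $\Delta$
gives each operator a set $\Delta(\kw{op})(i,o)$ of types
$\tau_1\to\dots\to\tau_n\to\tau$. Figure~\ref{fig:rules} lists the rules, with
$\Gamma$ and $\Delta$ left implicit.

\begin{figure}[t]
\hrulefill
\begin{gather*}
\rl{VAR}{}{\vd x:\Gamma(x)}\qquad
\rl{OP}{\vd \bar e:\bar\tau\quad \bar\tau\to\tau\in\Delta(\kw{op})(i,o)}{\vd \kw{op}(\bar e):\tau}\qquad
\rl{ORC}{\vd\bar e:\bar\tau}{\vd X(\bar e):\infty}\\[6pt]
\rl{DCL}{\vd e_1:\tau_1\quad \vd e_2:o\quad \tau_1\le\tau\le o}{\vd\kw{declass}(e_1,e_2):\tau}\qquad
\rl{ASG}{\vd e:\tau\quad\tau\neq\infty\quad (o=0\ \text{or}\ \Gamma(x)\le\tau)}{\vd x:=e:\Gamma(x)}\\[6pt]
\rl{SKP}{}{\vd\kw{skip}:0}\qquad
\rl{SUB}{\vd s:\tau\quad\tau\le\tau'}{\vd s:\tau'}\qquad
\rl{SEQ}{\vd s_1:\tau\quad\vd s_2:\tau}{\vd s_1;s_2:\tau}\\[6pt]
\rl{CND}{\vd e:\tau\quad\vd s_1:\tau\quad\vd s_0:\tau}{\vd\kw{if}(e)\{s_1\}\kw{else}\{s_0\}:\tau}\qquad
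\rl{BRK}{\vd e:\tau\quad i\le\tau}{\vd\kw{break}(e):i}\\[6pt]
\rl{WI}{\vdash^\tau_\tau e:\tau\quad\vdash^\tau_\tau s:\tau\quad 1\le\tau<\infty}{\vdash^0_0\kw{while}(e)\{s\}:\tau}\qquad
\rl{WH}{\vdash^\tau_o e:\tau\quad\vdash^\tau_o s:\tau\quad 1\le\tau\le o}{\vd\kw{while}(e)\{s\}:\tau}\\[6pt]
\rl{OBK}{\vd X(\bar e):\infty\quad \Gamma(x_j)>o\ \text{for all } j}{\vd\kw{break}(|X(\bar e)|>|X(\bar x)|):i}
\end{gather*}
\hrulefill
\caption{Typing rules for procedure bodies}\label{fig:rules}
\end{figure}

\begin{definition}[Safety]\label{def:safe}
The environment $\Delta$ is \emph{safe} if
\[
\Delta(\kw{truncate})(i,o)=\{\infty\to\tau_2\to\tau\mid \tau<i,\ o\le\tau_2\}
\]
and every other operator in its domain is computable in polynomial time, with
each of its types $\tau_1\to\dots\to\tau_n\to\tau$ at $(i,o)$ satisfying:
\begin{enumerate}
\item for a neutral operator, $\tau\le\tau_j<\infty$ for all $j$;
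\item for a positive operator, the same condition, and $\tau<i$ or $\tau=0$;
\item for a polynomial operator, $o=0$.
\end{enumerate}
A program is in $\SAFE$ if its term is simply typed and, for one safe $\Delta$,
the body of each procedure is typable for some $\Gamma$, $i$ and $o$.
\end{definition}

\subsection{Aperiodicity}
Let $U(e)$ be the set of variables with an occurrence in $e$ that lies in the
first argument of no $\kw{declass}$.

\begin{definition}[Aperiodicity]
An evaluation tree is \emph{aperiodic} if no node for a loop
$\kw{while}(e)\{s\}$ has a proper descendant for the same loop whose store agrees
with its own on $U(e)$. A program is in $\AP$ if all its evaluation trees are
aperiodic.
\end{definition}

Subtrees of an aperiodic tree are aperiodic. In such a tree, the successive tests
within one execution of a loop see pairwise distinct values of $U(e)$.

\section{Characterizing the Class BFF}\label{s:main}

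\subsubsection*{Bounded Iteration.}
Let $\lmin(u,v)$ be $u$ if $|u|<|v|$, and $v$ otherwise. The \emph{bounded
iterator} is
\[
\I(f,u,v,w)=\bigl(\lambda y.\lmin(f(y),v)\bigr)^{|w|}\bigl(\lmin(u,v)\bigr).
\]
The following form of Cook and Urquhart's description of $\BFF$ may be taken as
the definition of the class.

\begin{theorem}[{\cite{CU93}, \cite[Lemma 2.3]{KS19}}]\label{thm:iter}
$\BFF$ is the class of functionals of order at most two denoted by closed simply
typed $\lambda$-terms with constants in $\FP\cup\{\I\}$.
\end{theorem}

\subsubsection*{Soundness.}
Consider the variables of level at least $\ell$. They acquire essentially new
values only in steps whose innermost loop has level above $\ell$. Conversely,
by aperiodicity, the number of values they can take bounds the number of steps
whose innermost loop has level at least $\ell$. Descending through the levels
gives a polynomial bound. The oracles affect this bound only through the
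reference calls, whose answers are fixed when the outermost loop starts.
Appendix~\ref{a:sound} gives the proof.

\begin{theorem}[Soundness]\label{thm:sound}
Every program in $\SAFE\cap\AP$ terminates and computes a functional in $\BFF$.
\end{theorem}

\subsubsection*{Completeness.}
The apparent obstacle is the oracle break, which can stop an iteration too early.
But the caller chooses the oracle, and can make the reference answer as long as
any other. Define $\sel\in\FP$ by
\[
\sel(\epsilon,z,v)=v,\qquad \sel(r,z,v)=\lmin(z,v)\quad\text{for } r\neq\epsilon .
\]
When the procedure of Listing~\ref{l:iter} is given the oracle
$\lambda r,y.\sel(r,f(y),v)$, its break never fires. In the listing, superscripts
are levels and \texttt{1} stands for $\kw{push}_1(\epsilon)$.

\begin{lstlisting}[float=h,caption={The iterator},label={l:iter}]
iter(X, u$^0$, v$^1$, w$^1$){
  var r$^2$;
  while(w $\neq\epsilon$){
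    break(|X(1,u)| > |X(r,r)|);
    u := truncate(X(1,u), v);
    w := tail(w)
  }
  return u
}
\end{lstlisting}

\begin{definition}[Countdown program]
A loop is a \emph{countdown} if its guard is $x\neq\epsilon$, its body is a
sequence one of whose members is $x:=\kw{tail}(x)$, and the body contains no other
assignment to $x$. In a \emph{countdown program}, every loop is a countdown and
each procedure name occurs at most once in the term.
\end{definition}

\begin{theorem}[Completeness]\label{thm:complete}
Countdown programs are in $\AP$. Every functional in $\BFF$ is computed by a safe
countdown program without $\kw{declass}$.
\end{theorem}

The proof is in Appendix~\ref{a:complete}. Together, Theorems~\ref{thm:sound}
and~\ref{thm:complete} give the main theorem of~\cite{HKMP24}, and show that its
termination hypothesis can be dropped.

\begin{theorem}\label{thm:main}
$\sem{\SAFE\cap\AP\cap\TERM}=\sem{\SAFE\cap\AP}=\BFF$.
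\end{theorem}

\begin{corollary}[Decidable criterion]
Safe countdown programs compute exactly $\BFF$.
\end{corollary}

\begin{remark}
The first-order characterization in~\cite{HKMP24} is contained in the same proof.
By Lemma~\ref{lem:loop}, a safe procedure without oracles whose runs are aperiodic
runs in polynomial time. By Lemma~\ref{lem:fp}, such procedures compute all of
$\FP$.
\end{remark}

\section{Conclusion and Future Work}
Both halves of the characterization reduce directly to bounded iteration. The
proof also locates the role of declassification: it admits more algorithms, but
no more functionals. It would be useful to have a decidable condition that
implies aperiodicity and, unlike the countdown condition, accepts loops whose
counter is recomputed from declassified oracle answers.

\appendix

\section{Proof of Soundness}\label{a:sound}

Fix a procedure $p$ of a safe program, with a typing derivation of its body. Let
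$k$ be the number of symbols of $p$. A \emph{run} of $p$ executes its body with
total functions $\bar g$ as oracles.

Let $L$ be an outermost loop of $p$. The \emph{level} of a loop is the $\tau$ in
its rule (WI) or (WH). Inside $L$ the level $o$ is constant, and $i$ is the level
of the innermost enclosing loop, where the guard of a loop counts as inside that
loop. In no rule does a statement in a premise have a higher level than the
conclusion. Hence:
\begin{equation}\label{eq:levels}
\parbox{0.85\textwidth}{the levels of loops in $L$ lie between $1$ and $o$ and
weakly decrease inwards, and every variable assigned in $L$ has level at most
$o$.}
\end{equation}

Let $m$ be the maximum of $1$, the lengths of the variables of $p$, and the
lengths of the answers to the reference calls of $L$, all taken in the store in
which $L$ starts. Since $o\ge1$, only $\kw{truncate}$ among the operators accepts
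an argument of level $\infty$ in $L$. So the oracle breaks of $L$ are typed by
(OBK), and by~\eqref{eq:levels} the arguments of their reference calls are never
assigned in $L$. An assignment is reached only if the breaks before it did not
fire. Hence:
\begin{equation}\label{eq:oracle}
\text{every oracle call in an assignment of $L$ receives an answer of length at
most $m$.}
\end{equation}

For a set $A$ of words, let $\Span(A)$ be the least set that contains
$A\cup\{0,1\}$ and is closed under subwords and under $w\mapsto1^{|w|}$. Suppose
that the words of $A$ have length at most $N$, where $N\ge1$. Then each word of
$\Span(A)$ is a subword of a word in $A\cup\{0,1^N\}$. So it has length at most
$N$, and
\begin{equation}\label{eq:span}
\#\Span(A)\le(\#A+2)(N+1)^2 .
\end{equation}

\begin{lemma}[Expressions]\label{lem:expr}
Let $e$ be an expression in $L$, typed by $\vd e:\tau$ with
$\ell\le\tau<\infty$. Let $V$ be the set of current values of the variables of
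level at least $\ell$.
\begin{enumerate}
\item If the words of $V$ and the answers to the oracle calls in $e$ have length
at most $N$, then the value of $e$ has length at most $N+\kappa$, for a constant
$\kappa$ depending only on $L$.
\item If $i\le\ell$, then the variables of $U(e)$ have level at least $\ell$, and
the value of $e$ lies in $\Span(V)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Define the \emph{trunk} of $e$ by deleting from its syntax tree the arguments of
oracle calls and the first arguments of $\kw{declass}$ and $\kw{truncate}$. As
$1\le i\le o$, no polynomial operator occurs, and by (DCL) and
Definition~\ref{def:safe} levels weakly increase from the root of the trunk to
its leaves. So every node of the trunk has level at least $\ell$.

The leaves of the trunk are variables with values in $V$, constants, and oracle
calls. The value of any other node is at most a constant longer than that of its
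longest child in the trunk. This proves~(1).

Suppose that $i\le\ell$. Positive operators and $\kw{truncate}$ return a level
below $i$, so they do not occur in the trunk. The inner nodes are therefore
neutral operators and $\kw{declass}$, whose children have finite levels. The root
also has a finite level, so the trunk contains no oracle call. Thus $U(e)$ is the
set of variables of the trunk. Finally, a neutral operator or a $\kw{declass}$
has its value in $\Span(V)$ whenever its children in the trunk do. This
proves~(2).
\end{proof}

A \emph{step} is the execution of an assignment or a $\kw{skip}$, or the test of
the guard of a loop, a conditional or a break. Its \emph{rank} is the level $i$ of
the innermost enclosing loop.

\begin{lemma}[Loops]\label{lem:loop}
There is a polynomial $q$, depending only on $p$, its typing and $L$, such that
every aperiodic run of $L$ ends within $q(m)$ steps and keeps all variables of
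length at most $q(m)$.
\end{lemma}

\begin{proof}
Take any finite prefix of the run, and let $T_\ell$ be the number of its steps of
rank at least $\ell$. By~\eqref{eq:levels}, $T_{o+1}=0$ and $T_1$ counts all
steps.

Fix $\ell$ with $0\le\ell\le o$, and call a variable \emph{high} if its level is
at least $\ell$. Let $A$ consist of the initial values of the high variables and
of the values assigned to them by steps of rank above $\ell$. Then
$\#A\le k+T_{\ell+1}$. By (ASG), an expression assigned to a high variable has a
finite level at least $\ell$, so Lemma~\ref{lem:expr} applies to it:
\begin{itemize}
\item at rank at most $\ell$, the new value lies in the span of the current high
values;
\item at rank above $\ell$, the new value lies in $A$, and by~\eqref{eq:oracle}
its length exceeds the maximum of $m$ and the current high lengths by at most
$\kappa$.
\end{itemize}
By induction along the prefix, all high values lie in $\Span(A)$ and have length
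at most $m+\kappa T_{\ell+1}$. By~\eqref{eq:span}, there are at most
\[
S=(k+2+T_{\ell+1})(m+1+\kappa T_{\ell+1})^2
\]
of them.

Now let $\ell\ge1$. The guard $e$ of a loop of level $\ell'\ge\ell$ is typed by
$\vdash^{\ell'}_o e:\ell'$. By Lemma~\ref{lem:expr}(2), applied with $\ell'$, the
variables of $U(e)$ are high. By aperiodicity, one execution of this loop tests
its guard at most $S^k$ times. A program point of rank at least $\ell$ lies in at
most $k$ nested loops, all of level at least $\ell$ by~\eqref{eq:levels}, so it is
visited at most $(S^k)^k$ times. Summing over program points,
\[
T_\ell\le k\Bigl((k+2+T_{\ell+1})(m+1+\kappa T_{\ell+1})^2\Bigr)^{k^2}.
\]
Starting from $T_{o+1}=0$, this bounds $T_1$ by a polynomial in $m$. The bound
does not depend on the prefix, so the run ends. The case $\ell=0$ above bounds
all lengths by $m+\kappa T_1$.
\end{proof}

A procedure of an aperiodic program need not be aperiodic for all oracles. We
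therefore replace it by a total functional that is correct on its aperiodic runs.

\begin{lemma}[Procedures]\label{lem:proc}
There is $\widehat p\in\BFF$ such that, whenever the run of $p$ on oracles
$\bar g$ and words $\bar w$ is aperiodic, it ends and returns
$\widehat p(\bar g,\bar w)$.
\end{lemma}

\begin{proof}
Say \emph{definable} for ``denoted by a $\lambda$-term over $\FP\cup\{\I\}$ in the
parameters $\bar g$''. Encode a \emph{configuration}, that is, a program point
together with the values of the variables of $p$, by a polynomial-time tupling of
linear length. The value of an expression is a composition of functions in $\FP$
with $\bar g$, so it is definable.

Let $L$ be an outermost loop, and let $\mathit{next}$ perform one step of $L$,
leaving a configuration unchanged once $L$ has been exited. This function is
definable, by a finite case distinction on the program point. From the initial
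configuration $u$ we can define $1^m$, by evaluating the finitely many reference
calls. Hence we can define a word $v$, of length polynomial in $m$, that is longer
than $q(m)$ and than the code of any configuration whose values have length at
most $q(m)$. By Lemma~\ref{lem:loop}, if the run of $L$ from $u$ is aperiodic,
then its final configuration is
\[
\I(\mathit{next},u,v,v).
\]

Replace each outermost loop by this definable map on configurations. What remains
of the body has no loops, so it is a finite combination of definable maps by
composition and case distinction. It defines $\widehat p$, which is in $\BFF$ by
Theorem~\ref{thm:iter}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sound}]
For a term or closure $t$ of the program, let $\widehat t$ be the $\lambda$-term
obtained by replacing each $\kw{call}\ p$ by $\widehat p$. We show by induction on
the term $t$ that, in any store, an aperiodic evaluation of $t$ ends and returns
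the value of $\widehat t$.

This is clear for a variable. Consider $\kw{call}\ p(\bar c,\bar t)$. By
induction, the arguments $\bar t$ evaluate to the values $\bar w$ of their
translations. Let $\bar g$ be the total functions denoted by the translations of
$\bar c$ in the store of the call. We claim that each query made by the body of
$p$ is answered as by $\bar g$. For a boxed oracle this is immediate. A query to
$\lambda\bar x.t'$ evaluates $t'$ in an aperiodic subtree, so by induction it
returns the value of $\widehat{t'}$. This is the answer given by $\bar g$, because
the call has changed only variables of $p$, and these do not occur in $t'$.

The body therefore performs the run of $p$ on $(\bar g,\bar w)$, and this run is
aperiodic. By Lemma~\ref{lem:proc} it ends and returns
$\widehat p(\bar g,\bar w)$, which completes the induction.

Thus a safe aperiodic program with inputs $\bar X,\bar x$ and term $t$ terminates
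and computes $\lambda\bar X\bar x.\widehat t$. This functional is in $\BFF$ by
Theorem~\ref{thm:iter}.
\end{proof}

\section{Proof of Completeness}\label{a:complete}

Let $\Delta$ give the operators listed in Section~\ref{s:lang} all the types over
$\{0,1,2,\infty\}$ that Definition~\ref{def:safe} allows at $(i,o)=(0,0)$ and
$(1,1)$, and give $\kw{truncate}$ its prescribed types. All bodies below are typed
at $(0,0)$, and all loops have level~$1$.

\begin{lemma}[First-order functions]\label{lem:fp}
Each $h\in\FP$ is computed by a typable procedure $p_h$ with no oracle and no
$\kw{declass}$, whose loops are countdowns.
\end{lemma}

\begin{proof}
Representing a tape by two stacks, we may compute $h$ on a deterministic machine
with finitely many stacks over $\Sigma$. Its inputs are initially on separate
stacks. It halts within $(n+2)^d$ steps, where $n$ is the length of the longest
input, and then idles with the output on a designated stack.

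Keep the stacks and the state in variables of level $0$, with $\epsilon$ as the
initial state. One transition is a loop-free statement $s_0$ of level $0$, built
from conditionals, $=$, $\epsilon$, $\kw{head}$, $\kw{tail}$ and $\kw{push}_a$.
Take variables $b,x_1,\dots,x_d$ of level $1$, and for $1\le j\le d$ put
\[
s_j\ =\ x_j:=b;\ \kw{while}(x_j\neq\epsilon)\{x_j:=\kw{tail}(x_j);\ s_{j-1}\}.
\]
The procedure first copies a longest input into a variable $z$ of level $0$, using
conditionals and the shortlex order. It then sets
$b:=\kw{push}_1(\kw{push}_1(z))$, which (ASG) allows outside loops. Finally it runs
$s_d$, which performs $(n+2)^d$ transitions, and returns the output stack. The
outer loop is typed by (WI) and the others by (WH).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:complete}]
In a countdown program, the closures passed to a procedure never call that
procedure. So the descendants of a loop node that belong to the same loop are its
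later iterations. At those, the guard variable is strictly shorter. Hence the
program is in $\AP$.

Besides the procedures $p_h$, we use $\kw{iter}$ from Listing~\ref{l:iter} and
\[
\kw{app}(X,x)\{\kw{var}\ z;\ z:=\kw{tail}(\kw{cons}(\epsilon,X(x)))\ \ \kw{return}\ z\}.
\]
Both are guarded. The procedure $\kw{app}$ returns $X(x)$. It is typable with all
variables at level $0$, since the polynomial operator $\kw{cons}$ has type
$0\to\infty\to0$ at $(0,0)$.

The loop of $\kw{iter}$ is a countdown, typed by (WI) at level $1$. Its break is
typed by (OBK), since $\Gamma(\kw r)=2>1$. Its assignments are typed with
$\kw{truncate}:\infty\to1\to0$ and $\kw{tail}:1\to1$. Suppose that $\kw{iter}$ is
called on words $u,v,w$ and on the oracle $g(r,y)=\sel(r,f(y),v)$. The reference
answer is $g(\epsilon,\epsilon)=v$, and $g(1,y)=\lmin(f(y),v)$ is never longer
than $v$. So the break never fires, the truncation changes nothing, and
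\begin{equation}\label{eq:iter}
\kw{iter}\bigl(g,\lmin(u,v),v,w\bigr)=\I(f,u,v,w).
\end{equation}

Now let $F\in\BFF$ have type $(\W\to\W)^a\to\W^b\to\W$. By
Theorem~\ref{thm:iter} and normalization of the simply typed $\lambda$-calculus,
$F$ is denoted by a $\beta$-normal, $\eta$-long term $\lambda\bar X\bar x.t$. The
head of a normal term of type $\W$ is a variable or a constant, and all its
arguments have type $\W$, except the first argument of $\I$. So $t$ is generated
by the four forms on the left below. Translate them as follows, with $r$ fresh
and $y$ not free in $t_2$:
\begin{align*}
x^* &= x,\\
X(t_1)^* &= \kw{call}\ \kw{app}(X,t_1^*),\\
h(\bar t)^* &= \kw{call}\ p_h(\bar t^{\,*})\qquad(h\in\FP),\\
\I(\lambda y.t_0,t_1,t_2,t_3)^* &=
 \kw{call}\ \kw{iter}\bigl(\lambda r,y.\,\kw{call}\ p_{\sel}(r,t_0^*,t_2^*),\
 \kw{call}\ p_{\lmin}(t_1^*,t_2^*),\ t_2^*,\ t_3^*\bigr).
\end{align*}
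Give each call in $t^*$ its own copy of the procedure, with fresh variables.
Declare these copies and box $\bar X,\bar x$. The result is a safe countdown
program without $\kw{declass}$. By induction on $t$, using Lemma~\ref{lem:fp}
and~\eqref{eq:iter}, the evaluation of $t^*$ ends with the value of $t$. Hence the
program computes $F$.
\end{proof}

\end{document}
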